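\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}
\newcommand{\uM}{\underline M}
\newcommand{\ha}{\mathbf a}
\newcommand{\he}{\mathbf e}
\newcommand{\hf}{\mathbf f}
\newcommand{\hq}{\mathbf q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Err}{\mathrm{Err}}

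\title[The sharp second eigenvalue lower bound]{The sharp second eigenvalue lower bound for the directed configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\lambda_2$ be the second eigenvalue in modulus of the simple random walk on a directed configuration model with $n$ vertices and maximal degree $\Delta$. For every degree sequence, we prove that $|\lambda_2|\ge(1-C(\log\Delta/\log n)^2)\rho_*$ with high probability. Here $\rho_*=\min_{1\le s\le2}(\E D^{1-s})^{1/s}$, and $D$ is the out-degree at the end of a uniform edge. The constant $\rho_*$ is optimal whenever $\Delta=n^{o(1)}$: in that range, $|\lambda_2|$ is equivalent to the maximum of $\rho_*$ and the largest geometric mean weight of a cycle. The order $(\log n)^{-2}$ of the error is attained by some bounded degree sequences. Under the assumptions of Bordenave and Zhu (2026), $\rho_*$ equals their constant, and we reduce their logarithmic error to $n^{-c}$. In general $\rho_*$ is strictly smaller.
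\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Motivation from non-normal random matrices}

Norms of powers of a non-normal matrix $A\in M_n(\mathbb C)$ bound its spectral radius $\varrho(A)$ only from above. Most lower bounds have been obtained by first finding the limit of the empirical eigenvalue distribution. For sparse matrices this is difficult, and it gives no rate.

Bordenave and Zhu \cite{BZ} proposed to start instead from $\varrho(A)^t\ge|\tr A^t|/n$ with $t\gg\log n$, and to show that the trace fluctuates. For the random walk on a random digraph, they did so by proving a central limit theorem with the method of moments. Counting paths limits $t$ to $o((\log n)^2)$, and a Gaussian limit requires a condition on the degrees.

We keep their principle that fluctuations of high traces force large eigenvalues. However, we prove only an anticoncentration estimate, and we prove it through the polynomial $\det(\mathrm{Id}-zA)$. This lets $t$ be a power of $n$, and it applies to arbitrary degree sequences.

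\subsection*{Model and known bounds on the spectral gap}

Fix integers $d_i^+\ge1$ and $d_i^-\ge0$, $i\in[n]$, with $\sum_id_i^+=\sum_id_i^-=N$. Vertex $i$ carries a set $E^+(i)$ of $d_i^+$ \emph{heads} and a set $E^-(i)$ of $d_i^-$ \emph{tails}. Let $\sigma$ be a uniform bijection from the set $E^+$ of all heads to the set $E^-$ of all tails. Each pair $(\he,\sigma(\he))$ is an edge of a directed multigraph $G$, whose simple random walk has transition matrix
\[
 P(i,j)=\#\{\he\in E^+(i):\sigma(\he)\in E^-(j)\}/d_i^+ .
\]
The eigenvalues of $P$ are $1=\lambda_1\ge|\lambda_2|\ge\dots\ge|\lambda_n|$, and $|\lambda_2|$ is the asymptotic rate of convergence to equilibrium. The mixing time was determined in \cite{BCS}.

Put $\Delta=\max_i\max\{d_i^+,d_i^-\}$, $\delta=\min_id_i^+$ and $\pi^-(i)=d_i^-/N$. Let $D$ be the out-degree of a vertex with law $\pi^-$, and set
\[
 \beta_s=\E D^{1-s}=\frac1N\sum_{i=1}^n\frac{d_i^-}{(d_i^+)^{s-1}},\qquad \rho=\sqrt{\beta_2}.
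\]
If all in- and out-degrees are bounded and at least $\underline\delta\ge2$, Coste \cite{Coste} proved that $|\lambda_2|\le\max\{\rho,1/\underline\delta\}+o(1)$ with high probability, and he asked whether this is optimal. The main theorem of \cite{BZ} states that, with high probability,
\begin{equation}\label{eq:BZ}
 |\lambda_2|\ge(1-\varepsilon_n)\rho\qquad\text{whenever}\qquad\varepsilon_n\gg\frac{\log\Delta\,\log\log n}{\log n}.
\end{equation}
It assumes $\delta\ge2$, $\delta\rho\ge1$, $\log\Delta=o(\log n/\log\log n)$, and a quantitative gap in the inequality $\beta_3\le\rho^3$.

\subsection*{Main results}

Define
\begin{equation}\label{eq:rhostar}
 \rho_*=\min_{1\le s\le2}\beta_s^{1/s},
\end{equation}
and let $s_*$ be the largest minimizer. We have $\Delta^{-1/2}\le\rho_*\le\rho$. The function $s\mapsto\log(\beta_s/\rho^s)$ is convex and vanishes at $2$. Computing its derivative there gives
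\begin{equation}\label{eq:entropy}
 \rho_*=\rho\quad\Longleftrightarrow\quad\sum_{i=1}^n\frac{d_i^-}{d_i^+}\log(\rho\,d_i^+)\ge0 .
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ with the following properties.
\begin{enumerate}
\item For all large $n$ and every degree sequence,
\[
 \Pp\bigg\{|\lambda_2|\ge\Big(1-C\,\frac{(\log\Delta)^2}{(\log n)^2}\Big)\rho_*\bigg\}\ge1-n^{-c}.
\]
\item Fix $\alpha\in(0,1]$. If $\beta_{2+\alpha}\le\rho^{2+\alpha}$ and $\Delta\le n^c$, then $\rho_*=\rho$ and, for all large $n$,
\[
 \Pp\big\{|\lambda_2|\ge(1-n^{-c\alpha})\rho\big\}\ge1-n^{-c\alpha}.
\]
\end{enumerate}
\end{theorem}

The condition $\delta\rho\ge1$ implies $\beta_3\le\rho^2/\delta\le\rho^3$. Hence part (2), with $\alpha=1$, covers every sequence treated in \cite{BZ} and replaces $\varepsilon_n$ in \eqref{eq:BZ} by $n^{-c}$. For instance, in the $d$-regular case it gives $|\lambda_2|\ge(1-n^{-c})/\sqrt d$ for all $d\le n^c$.

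The next two theorems show that part (1) is sharp. A \emph{cycle} $\gamma$ of $G$ is a closed directed path through $|\gamma|\ge1$ distinct vertices, viewed as a set of edges. Let
\[
 \omega=\max_{\gamma}\Big(\prod_{i\in\gamma}\frac1{d_i^+}\Big)^{1/|\gamma|}.
\]

\begin{theorem}\label{thm:limit}
If $\Delta=n^{o(1)}$, then
\[
 \frac{|\lambda_2|}{\max\{\rho_*,\omega\}}\longrightarrow1\quad\text{in probability}.
\]
Moreover, $\liminf_n\Pp\{|\lambda_2|\le(1+\epsilon)\rho_*\}\ge\epsilon/(1+\epsilon)$ for every fixed $\epsilon>0$.
\end{theorem}

\begin{remark}[The upper bound]
Since $\rho_*\le\rho$ and $\omega\le1/\delta$, Theorem~\ref{thm:limit} contains the bound of \cite{Coste}, extends it to $\Delta=n^{o(1)}$, and determines when it is attained.
\end{remark}

\begin{theorem}\label{thm:rate}
Suppose that $\delta\ge2$, that $\Delta$ is bounded, that the law of $D$ does not depend on $n$, and that $s_*<1.01$. Then there is $c>0$ such that
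\[
 \liminf_{n}\Pp\Big\{|\lambda_2|\le\Big(1-\frac{c}{(\log n)^2}\Big)\rho_*\Big\}>0 .
\]
\end{theorem}

Both parts of Theorem~\ref{thm:main} come from one criterion, which involves only a one-dimensional random walk. Introduce the tilted expectations $\bE_s\phi(D)=\beta_s^{-1}\E[D^{1-s}\phi(D)]$, and put
\[
 X=-\log(\rho_*D),\qquad b=\log\Delta,\qquad \ell=10^{-3}\log N .
\]
Note that $|X|\le b$.

\begin{definition}[Profile]\label{def:profile}
A measurable function $v:\mathbb R\to[0,1]$ is an \emph{$\eta$-profile} if
\begin{enumerate}
\item[(a)] $v=0$ on $[\ell,\infty)$ and $v\ge1/2$ on $[-\ell/2,\ell/2]$;
\item[(b)] either $v=0$ on $(-\infty,-\ell]$, or $s_*=2$ and $v$ is constant on $(-\infty,0]$;
\item[(c)] $\bE_{s_*}v(x+X)\ge(1-\eta)v(x)$ for all $x$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $c_0>0$ be a sufficiently small absolute constant, and put $K=N^{c_0}$. Assume that $\Delta\le K$, that $1/K\le\eta\le\min\{10^{-6},\log(1/\rho_*)\}$, and that an $\eta$-profile exists. Then, for $n$ larger than an absolute constant,
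\[
 \Pp\{|\lambda_2|\le e^{-10^5\eta}\rho_*\}\le CK^{-1/4},
\]
where $C$ is absolute.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:criterion}]
We may assume $\Delta\le K$, since otherwise (1) is trivial for $C\ge c_0^{-2}$. As $c_0$ is small, $b\le\ell/3000$. Put $r=\log(1/\rho_*)$.

\smallskip\noindent\emph{The degenerate case.} We first show that
\begin{equation}\label{eq:degenerate}
 \Pp\{|\lambda_2|<1\}\le C(r+\Delta/N).
\end{equation}
A cycle of length at least two, all of whose vertices have out-degree one, forces $|\lambda_2|=1$. Such cycles are vertex-disjoint. Let $m_k$ be the probability that $k$ tails drawn without replacement lie at distinct vertices of out-degree one, with $m_k=0$ for $k>N$. By inclusion--exclusion and the exponential formula, the probability that there is no such cycle is
\[
 \sum_{k\ge0}m_k\,[z^k]\exp\Big(-\sum_{j\ge2}\frac{z^j}j\Big)=\sum_{k\ge0}m_k\,[z^k](1-z)e^z=\sum_{k\ge0}\frac{m_k-m_{k+1}}{k!}.
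\]
Now $1-m_k\le k\Pp\{D\ge2\}+k^2\Delta/N$ and $\Pp\{D\ge2\}\le2(1-\rho^2)\le4r$, which gives \eqref{eq:degenerate}.

\smallskip\noindent\emph{Part (1).} By \eqref{eq:degenerate} we may assume $r\ge1/K$, so that $s_*>1$ and $\Delta\ge2$. The convex function $\Lambda(s)=\log(\beta_s/\rho_*^s)$ is nonnegative on $[1,2]$. It satisfies $\Lambda(1)=r$, $\Lambda(s_*)=0$ and $\Lambda'(s_*)=\bE_{s_*}X$. Thus $\bE_{s_*}X=0$ if $s_*<2$, and $-r\le\bE_{s_*}X\le0$ if $s_*=2$. Since $X\le r$, we get $\bE_{s_*}|X|\le3r$. Therefore
\[
 8\ell^{-2}\,\bE_{s_*}X^2\le\eta:=\min\{r,\,8b^2/\ell^2\}.
\]
Let $g(x)=((1-x^2)_+)^2$. Take $v(x)=g(x/\ell)$ if $s_*<2$, and $v(x)=g(x_+/\ell)$ if $s_*=2$. In both cases $v'$ is Lipschitz, $v''\ge-4/\ell^2$ almost everywhere, and $v'(x)\bE_{s_*}X\ge0$. Where $v(x)\ge1/4$, Taylor's formula gives (c). Where $v(x)<1/4$, the function $v$ is convex on $[x-b,x+b]$, so it lies above its tangent and (c) holds again. Hence $v$ is an $\eta$-profile, and Theorem~\ref{thm:criterion} gives (1).

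\smallskip\noindent\emph{Part (2).} The convex function $\log(\beta_s/\rho^s)$ vanishes at $2$ and is nonpositive at $2+\alpha$. It is therefore nonnegative on $[1,2]$. So $\rho_*=\rho$, $s_*=2$, and the assumption reads $\bE_2e^{\alpha X}\le1$. Put $\eta=K^{-\alpha}\ge e^{-\alpha\ell}$. By \eqref{eq:degenerate} we may assume $r\ge\eta$. Let $g(x)=(1-e^{\alpha(x-\ell)})_+$ and $v(x)=g(x_+)$. Jensen's inequality gives $\bE_2g(x+X)\ge g(x)$, and we have $(1-\eta)g\le v\le g$. Hence $v$ is an $\eta$-profile, and Theorem~\ref{thm:criterion} gives (2).
\end{proof}

\subsection*{Outline of the proof}

The coefficients of $F(z)=\prod_{i\ge2}(1-z\lambda_i)$ are matrix coefficients of irreducible representations of the symmetric group. Schur orthogonality and interpolation bound them in $L^s$ at every order, so tangles need no special treatment. The same estimate shows that rewiring a few edges changes $F$ almost linearly for $|z|<1/\rho_*$. The linear term is given by the adjugate matrix.

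The main step is a lower bound on the high-order coefficients of this adjugate. Applied to a sparse random vector, they have an empirical characteristic function which approximately obeys a discrete Fisher--KPP inequality. A profile provides a subsolution. By a Littlewood--Offord inequality, a high-order Fourier coefficient of a localization of $\log F$ is then anticoncentrated under rewiring. If $|\lambda_2|$ were small, this coefficient would be negligible.

\subsection*{Obstruction to the lower bound $\rho$}

By Theorem~\ref{thm:limit}, when $\Delta=n^{o(1)}$, the bound $|\lambda_2|\ge(1-o(1))\rho$ holds with high probability if and only if $\rho_*/\rho\to1$. This can fail for bounded degrees. Let one vertex in $j+1$ have in- and out-degree $6j$, and let the others have in- and out-degree $2$. Then
\[
 \beta_s=2^{-1-s}+\tfrac34(6j)^{1-s}.
\]
We have $\beta_s^{1/s}\ge2^{-1-1/s}$, with equality in the limit $j\to\infty$ for each $s>1$. Hence $\rho\to2^{-3/2}$, while $\rho_*\to1/4$ and $s_*\to1$. For a large fixed $j$, this sequence violates the conclusion of \eqref{eq:BZ} and satisfies the hypotheses of Theorem~\ref{thm:rate}.

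\subsection*{Relations to earlier work and open questions}

He and Huang \cite{HH} proved the oriented Kesten--McKay law, which gives $|\lambda_2|\ge d^{-1/2}-o(1)$ for regular digraphs of fixed degree. Their proof also uses transpositions and anticoncentration, the latter over finite fields. Coste and Zhu \cite{CZ}, building on \cite{SSS}, found the spectral edge of directed Erd\H os--R\'enyi graphs, and McKenzie \cite{McK} treated the non-backtracking operator.

Several of our ingredients have precedents. Locating outliers through the reverse characteristic polynomial is the method of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}; it was applied to sparse digraphs in \cite{Coste2,CLZ}. The use of character orthogonality for the coefficients is classical for Haar unitary matrices \cite{DG}. The proof of Lemma~\ref{lem:recursion} is an exchangeable pair argument in the style of \cite{Cha}. The minimum in \eqref{eq:rhostar} is the freezing transition of directed polymers with complex weights on a tree \cite{CD,DES}. The travelling wave approach to polymers is due to Derrida and Spohn \cite{DS}, and the order $(\log n)^{-2}$ is that of the Brunet--Derrida correction for fronts with a cutoff \cite{BD}.

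Our exponent $c$ is very small, and we do not determine the best exponent in Theorem~\ref{thm:main}(2). We expect Theorem~\ref{thm:rate} to hold for all $s_*<2$, but we do not prove this.

\section{Proof of the lower bound}

This section proves Theorem~\ref{thm:criterion}. Its first two subsections apply to every degree sequence.

\subsection{Minors of a random matching}

Let $M_{\he\hf}=\one_{\{\sigma(\he)=\hf\}}$ and $\uM=M-N^{-1}\one\one^\top$. If $I$ and $J$ are lists of $k$ heads and $k$ tails, $\uM_{IJ}$ is the corresponding submatrix. Sets are listed in a fixed order. Since $M-\uM$ has rank one,
\begin{equation}\label{eq:rankone}
 \det\uM_{IJ}=\det M_{IJ}+\frac1N\sum_{\he\in I,\,\hf\in J}\pm\det M_{I\setminus\he,J\setminus\hf},
\end{equation}
and an identity of the same form holds with $M$ and $\uM$ exchanged.

\begin{lemma}\label{lem:minors}
For $0\le k\le N$, $1\le s\le2$, and complex numbers $a(I,J)$ indexed by pairs of $k$-sets,
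\[
 \E\Big|\sum_{I,J}a(I,J)\det\uM_{IJ}\Big|^s\le(k+1)\binom Nk^{-1}\sum_{I,J}|a(I,J)|^s .
\]
\end{lemma}
\begin{proof}
The case $k=0$ is trivial and $\det\uM=0$, so let $1\le k<N$. We have $\E|\det M_{IJ}|=\Pp\{\sigma(I)=J\}=\binom Nk^{-1}$. By \eqref{eq:rankone},
\[
 \E|\det\uM_{IJ}|\le\binom Nk^{-1}+\frac{k^2}N\binom N{k-1}^{-1}\le(k+1)\binom Nk^{-1}.
\]
This is the case $s=1$.

Identify $E^+$ and $E^-$ with $[N]$. Up to transposition, $\uM$ is the orthogonal sum of the standard representation of $\mathcal S_N$ on $\one^\perp$ and of zero. Thus $(\det\uM_{IJ})_{I,J}$ is the orthogonal sum of the $k$-th exterior power of that representation and of zero. This exterior power is irreducible \cite[Proposition 3.12]{FH}, of dimension $\binom{N-1}k\ge\binom Nk/(k+1)$. Schur orthogonality gives the case $s=2$. The Riesz--Thorin theorem gives the remaining cases.
\end{proof}

\subsection{The characteristic polynomial and the adjugate}

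Define $B_{\hf\he}=1/d_i^+$ if $\hf\in E^-(i)$ and $\he\in E^+(i)$ for some $i$, and $B_{\hf\he}=0$ otherwise. We can write $B=B_1B_2$ and $P=B_2MB_1$, where $B_1$ is the incidence matrix of tails and vertices. So $MB$ and $P$ have the same nonzero eigenvalues. Since $MB\one=\one$ and $\uM B=MB-N^{-1}\one\one^\top B$, passing from $MB$ to $\uM B$ replaces one eigenvalue $1$ by $0$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:F}
 F(z):=\prod_{i=2}^n(1-z\lambda_i)=\det(\mathrm{Id}-z\uM B)=\sum_k(-z)^k\sum_{|I|=|J|=k}\det\uM_{IJ}\det B_{JI}.
\end{equation}
Let $Y(z)=\operatorname{adj}(\mathrm{Id}-z\uM B)-F(z)\mathrm{Id}$. This matrix is indexed by heads and satisfies
\begin{equation}\label{eq:Yrec}
 Y=z\uM B\,(Y+F\,\mathrm{Id}).
\end{equation}
Add $x$ times row $\ha$ of $\uM$ to row $\he$, and differentiate the last equality of \eqref{eq:F} at $x=0$. This gives
\begin{equation}\label{eq:Y}
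 Y(\ha,\he)=-\sum_k(-z)^k\sum_{|I|=|J|=k,\ I\ni\he}\det\uM_{I[\he\to\ha],J}\det B_{JI},
\end{equation}
where $I[\he\to\ha]$ is the list $I$ with $\he$ replaced by $\ha$. We write $F_\sigma$ and $Y_\sigma$ when the matching varies.

The minor $\det B_{JI}$ vanishes unless $I$ and $J$ each consist of one half-edge at each of the same $k$ vertices. In that case its modulus is the product of $1/d_i^+$ over these vertices.

\begin{lemma}\label{lem:B}
For $S\subseteq E^+$, $j\in\{0,1,2\}$, $1\le s\le2$ and $N\ge3$,
\[
 \sum_{|I|=|J|=k,\ |I\cap S|\ge j}|\det B_{JI}|^s\le\Big(\frac{ek\Delta^2|S|}N\Big)^j\binom Nk\beta_s^k .
\]
\end{lemma}
\begin{proof}
Choose $j$ heads of $S$ at distinct vertices, and a tail at each of these vertices. There are at most $(\Delta|S|)^j$ choices, each of weight at most one. The other vertices contribute the elementary symmetric polynomial of degree $k-j$ in at most $N-j$ of the numbers $d_i^-(d_i^+)^{1-s}$, whose sum is at most $N\beta_s$. By Maclaurin's inequality, this is at most
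\[
 \binom{N-j}{k-j}\Big(\frac{N\beta_s}{N-j}\Big)^{k-j}\le\Big(\frac{ek}N\Big)^j\binom Nk\beta_s^{k-j}.
\]
Finally, $\beta_s\ge1/\Delta$.
\end{proof}

Taking $j=0$ and $s=s_*$ in Lemmas~\ref{lem:minors} and~\ref{lem:B}, we obtain
\begin{equation}\label{eq:coef}
 \E\big|[z^k]F\big|\le(k+1)\rho_*^k\qquad\text{for all }k\ge0 .
\end{equation}

\subsection{Stability under rewiring}

For the rest of this section we work under the assumptions of Theorem~\ref{thm:criterion}, with $n$ large. We write $x\prec y$, or $y\succ x$, if $x\le K^Cy$ for an absolute constant $C$ that does not depend on $c_0$. Thus $\Delta$, $1/\eta$ and $\log N$ are all $\prec1$. Only finitely many such constants occur. We choose $c_0$ last, so small that every factor $K^C$ is at most $e^{\ell}$ and that $b\le\ell/3000$. Set
\[
 \varepsilon=10^5\eta,\qquad\eta_1=\frac{\eta}{(\log N)^2},\qquad R=\frac{e^{-\eta}}{\rho_*}\in[1,\Delta].
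\]
Since $R\beta_1\ge1$ and $R\rho_*=e^{-\eta}$, we can fix $s\in(1,s_*)$ such that
\begin{equation}\label{eq:s}
 R\beta_s^{1/s}=e^{-\eta_1}.
\end{equation}
The function $x\mapsto\log(R^x\beta_x)$ is convex, and its derivative at $s$ is $\bE_s\log(R/D)$. Hence
\begin{equation}\label{eq:drift}
 \bE_s\log(D/R)\ge\frac{s_*\eta-s\eta_1}{s_*-s}\ge\frac\eta2 .
\end{equation}
For a function $\phi$ on the circle $|z|=R$, let $\|\phi\|$ be its supremum norm, and let
\[
 \langle\phi\rangle_t=\frac1{2\pi}\int_0^{2\pi}\phi(Re^{\ii\theta})e^{-\ii t\theta}\,d\theta .
\]

\begin{lemma}[Rewiring]\label{lem:stable}
Let $\tau$ be a deterministic permutation of $E^+$ fixing every head outside $S$, and put $\kappa=(|S|/N)^{1/s}$. For every head $\ha$ and every deterministic $u\in\mathbb C^{E^+}$,
\begin{gather}
 \E\|(Y_\sigma u)(\ha)\|\prec\|u\|_\infty,\qquad
 \E\|(Y_{\sigma\tau}u)(\ha)-(Y_\sigma u)(\tau\ha)\|\prec\kappa\|u\|_\infty,\label{eq:stabY}\\
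 \E\|F_{\sigma\tau}-F_\sigma\|\prec\kappa,\qquad
 \E\Big\|F_{\sigma\tau}-F_\sigma+\sum_{\he\in S}\big(Y_\sigma(\tau\he,\he)-Y_\sigma(\he,\he)\big)\Big\|\prec\kappa^2 .\label{eq:stabF}
\end{gather}
\end{lemma}
\begin{proof}
Consider a polynomial of the form
\[
 \Psi(z)=\sum_k(-z)^k\sum_{|I|=|J|=k,\ |I\cap S|\ge j}\det B_{JI}\sum_{|I'|=k}H_J(I,I')\det\uM_{I'J}.
\]
Suppose that each deterministic matrix $H_J$, restricted to the rows $I$ with $\det B_{JI}\ne0$, has absolute row and column sums at most $(k+1)h$. Its norm on $\ell^s$ is then at most $(k+1)h$. Lemmas~\ref{lem:minors} and~\ref{lem:B}, together with \eqref{eq:s}, give
\begin{equation}\label{eq:Psi}
 \E\|\Psi\|\le h\kappa^j\sum_k(k+1)^2(ek\Delta^2)^je^{-\eta_1k}\prec h\kappa^j .
\end{equation}

By \eqref{eq:Y}, $(Yu)(\ha)$ has this form with $j=0$ and $h=\Delta\|u\|_\infty$. Indeed, each $I$ gives $k$ terms. Conversely, $J$ and the set $I[\he\to\ha]$ determine $I\setminus\he$ and the vertex of $\he$, which leaves at most $\Delta$ choices. This proves the first bound in \eqref{eq:stabY}.

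Row $\he$ of $\uM$ for the matching $\sigma\tau$ is row $\tau\he$ for the matching $\sigma$. Hence the terms with $I\cap S=\varnothing$ cancel in $F_{\sigma\tau}-F_\sigma$ and in $(Y_{\sigma\tau}u)(\ha)-(Y_\sigma u)(\tau\ha)$. Both matchings are uniform, so \eqref{eq:Psi} with $j=1$ applies to the remaining terms of each. This proves the next two bounds.

In the last expression of \eqref{eq:stabF}, the factor multiplying $(-z)^k\det B_{JI}$ is
\[
 \det\uM_{\tau I,J}-\det\uM_{IJ}-\sum_{\he\in I\cap S}\big(\det\uM_{I[\he\to\tau\he],J}-\det\uM_{IJ}\big).
\]
It vanishes when $|I\cap S|\le1$. A given $k$-set equals $I[\he\to\tau\he]$ for at most $k$ pairs $(I,\he)$. So \eqref{eq:Psi} applies with $j=2$ and $h=2$.
\end{proof}

\subsection{Localization on an arc}

We shall divide by $F$, and for this we need an arc on which $F$ is not too small. Let $\cE$ be the set of matchings for which
\[
 |\lambda_2|\le e^{-\varepsilon}\rho_*\qquad\text{and}\qquad\max_{|z|\le Re^{\eta/2}}|F(z)|\le K^4 .
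\]
By \eqref{eq:coef}, this maximum has mean at most $C\eta^{-2}\le CK^2$. It is therefore enough to prove that $\Pp(\cE)\le CK^{-1/4}$. For $|z_0|=R$, let $\Gamma=\{z_0e^{\ii\theta}:|\theta|\le9\varepsilon\}$.

\begin{lemma}\label{lem:arc}
There is an absolute constant $A$ such that, for every $\sigma\in\cE$, we have $\min_\Gamma|F_\sigma|\ge K^{-A}$ for at least half of the points $z_0$.
\end{lemma}
\begin{proof}
The function $\log(K^4/|F|)$ is nonnegative and harmonic in $|z|<Re^{\eta/2}$, and equals $4\log K$ at the origin. So it is at most $8\log K$ on at least half of the circle $|z|=R$. By Harnack's inequality, its values at two points of this circle at distance at most $R\eta/4$ differ by a factor at most $3$. Since $\varepsilon/\eta$ is an absolute constant, the lemma follows.
\end{proof}

Fix $z_0$; all estimates below are uniform in $z_0$. With $L=\lceil1/\varepsilon\rceil$, define
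\[
 \chi(z)=\Big(\frac1L\sum_{j=0}^{L-1}(z/z_0)^j\Big)^{\lceil5\log N\rceil}.
\]
For $|\theta|\le\pi$ we have $|\sum_{j<L}e^{\ii j\theta}|\le\pi/|\theta|$. Hence, on the circle $|z|=R$,
\begin{equation}\label{eq:chi}
 |\chi|\le N^{-5}\ \text{ outside }\Gamma,\qquad\sum_t|\langle\chi\rangle_t|=1,\qquad\deg\chi\le\frac{6\log N}\varepsilon .
\end{equation}
The numbers $|\langle\chi\rangle_t|$ do not depend on $z_0$. Fix $t_0\ge0$ maximizing them, so that $|\langle\chi\rangle_{t_0}|\succ1$. Put
\[
 \cG=\Big\{\sigma:\min_\Gamma|F_\sigma|\ge\tfrac12K^{-A}\Big\},\qquad
 Q=\frac{\chi\,\overline F}{\max\{|F|,\frac12K^{-A}\}^2},\qquad T_t=\langle QY\rangle_t .
\]
For any two matchings, $\|Q_\sigma\|\prec1$ and $\|Q_\sigma-Q_{\sigma'}\|\prec\|F_\sigma-F_{\sigma'}\|$. If $\sigma\in\cG$, then $Q=\chi/F$ on $\Gamma$, and $\|QF-\chi\|\le N^{-5}$.

\subsection{An approximate recursion}

We test the matrix $T_t$ against a sparse random vector. Let $p=e^{-23\ell}$, $m_0=\lceil pN\rceil$ and
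\[
 u=\sum_{j=1}^{m_0}\zeta_j(\one_{\he_j}-\one_{\he'_j}).
\]
Here the $\he_j,\he'_j$ are uniform heads, and the $\zeta_j$ are complex Gaussians with $\E e^{\ii\re(\zeta_jw)}=e^{-|w|^2}$. All these variables are independent of each other and of $\sigma$. For each head, $\E e^{\pm\re u(\he)}\le(1+2(e-1)/N)^{m_0}\le e^4$, and the same holds for the imaginary part. Hence $\E\|u\|_\infty\prec1$. Define
\[
 y_t=\re(T_tu),\qquad\varphi_t(\xi)=\frac1N\sum_{\ha\in E^+}e^{\ii\xi y_t(\ha)},\qquad\psi_t(\xi)=1-|\varphi_t(\xi)|.
\]
We have $\psi_t(\xi)=\min_\theta N^{-1}\sum_\ha(1-\cos(\xi y_t(\ha)-\theta))$ and $1-\cos2x\le4(1-\cos x)$. Thus
\begin{equation}\label{eq:double}
 \psi_t(2\xi)\le4\psi_t(\xi).
\end{equation}

\begin{lemma}[Recursion]\label{lem:recursion}
For $t\ge0$ and $0<\xi\le N^{1/10}$, there are random variables $\Err_t(\xi)\ge0$ with $\E\,\Err_t(\xi)\prec N^{-1/10}$ such that, on $\cG$,
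\begin{align}
 \psi_{t+1}(\xi)&\ge\sum_d\Pp\{D=d\}\Big(1-\big(1-\psi_t(R\xi/d)\big)^d\Big)-\Err_t(\xi),\label{eq:KPP}\\
 \psi_{t_0+1}(\xi)&\ge p_0\min\{1,\xi^2\}-\Err_{t_0}(\xi).\label{eq:initial}
\end{align}
Here $p_0=K^{-C}p$ for an absolute constant $C$.
\end{lemma}
\begin{proof}
Put $\xi_i=R\xi/d_i^+$. Define the phases
\[
 \alpha_i=\prod_{\he\in E^+(i)}e^{\ii\xi_i\re(\langle\chi\rangle_tu(\he))},\qquad\text{and}\qquad V_d=\sum_{i:\,d_i^+=d}\pi^-(i)\alpha_i .
\]
They do not depend on $\sigma$. For $y\in\mathbb R^{E^+}$, set
\[
 \Phi_i(y)=\alpha_i\prod_{\he\in E^+(i)}e^{\ii\xi_iy(\he)},\qquad
 Z(y)=\sum_i\pi^-(i)\bigg[\Phi_i(y)-\alpha_i\Big(\frac1N\sum_\ha e^{\ii\xi_iy(\ha)}\Big)^{d_i^+}\bigg].
\]
By \eqref{eq:Yrec}, $y_{t+1}=R\,\uM B\big(y_t+\re(\langle QF\rangle_tu)\big)$. Replacing $\uM$ by $M$ adds a constant vector, which does not change $|\varphi_{t+1}|$. For any vector $y$, the coordinates of $MBy$ are the averages of $y$ over the sets $E^+(i)$, the $i$-th average being repeated $d_i^-$ times. Therefore, on $\cG$,
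\begin{equation}\label{eq:onestep}
 |\varphi_{t+1}(\xi)|\le\sum_d|V_d|\,|\varphi_t(R\xi/d)|^d+|Z(y_t)|+R\xi N^{-5}\|u\|_\infty .
\end{equation}
Let $\Err_t(\xi)$ be the sum of the last two terms and of $\sum_d|V_d-\E V_d|$. Since $|V_d|\le\Pp\{D=d\}$, we get \eqref{eq:KPP}.

With probability at least $1/N$, exactly one of $\he_j,\he'_j$ lies in $E^+(i)$. For $t=t_0$, this gives
\[
 0\le\E\alpha_i\le\Big(1-N^{-1}\big(1-e^{-|\xi_i\langle\chi\rangle_{t_0}|^2}\big)\Big)^{m_0}\le1-p_0\min\{1,\xi^2\}.
\]
So \eqref{eq:onestep} also gives \eqref{eq:initial}. Resampling one summand of $u$ changes $V_d$ by at most $8\Delta/N$. Hence $\E|V_d-\E V_d|\prec N^{-1/2}$ by the Efron--Stein inequality.

It remains to bound $Z(y_t)$. Condition on $u$, and write $y_\sigma$ for $y_t$. Let $\tau$ move at most $2\Delta$ heads. Then
\[
 |y_{\sigma\tau}(\ha)-y_\sigma(\tau\ha)|\prec\|(Y_{\sigma\tau}u)(\ha)-(Y_\sigma u)(\tau\ha)\|+\|F_{\sigma\tau}-F_\sigma\|\,\|(Y_\sigma u)(\tau\ha)\| .
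\]
Lemma~\ref{lem:stable} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:staby}
 \E_\sigma|y_{\sigma\tau}(\ha)-y_\sigma(\tau\ha)|^{1/2}\prec\|u\|_\infty^{1/2}N^{-1/4}\qquad\text{for every }\ha .
\end{equation}
Independently of $\sigma$, draw a vertex $i$ with law $\pi^-$. Let $\tau$ exchange the heads of $i$ with $d_i^+$ other heads, drawn uniformly without replacement. This differs from drawing independent uniform heads by $O(\Delta^2/N)$ in total variation. So, for every $y$,
\[
 Z(y)=\E_{i,\tau}\big[\Phi_i(y)-\Phi_i(y\circ\tau)\big]+O(\Delta^2/N).
\]
Multiply by $\overline{Z(y)}$ and take $y=y_\sigma$. Given $(i,\tau)$, the matching $\sigma\tau$ is uniform, so
\[
 \E_\sigma|Z(y_\sigma)|^2=\E_{\sigma,i,\tau}\Big[\overline{Z(y_{\sigma\tau})}\,\Phi_i(y_{\sigma\tau})-\overline{Z(y_\sigma)}\,\Phi_i(y_\sigma\circ\tau)\Big]+O(\Delta^2/N).
\]
By \eqref{eq:staby} and $|e^{\ii x}-e^{\ii x'}|\le2|x-x'|^{1/2}$, replacing $y_{\sigma\tau}$ by $y_\sigma\circ\tau$ costs $\prec(\xi\|u\|_\infty)^{1/2}N^{-1/4}$. Moreover $|Z(y\circ\tau)-Z(y)|\le4\Delta^2/N$, because at most $2\Delta$ summands change. Hence
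\[
 \E_\sigma|Z(y_\sigma)|^2\prec(\xi\|u\|_\infty)^{1/2}N^{-1/4}+N^{-1}.
\]
Averaging over $u$ and using $\xi\le N^{1/10}$, we obtain $\E|Z(y_t)|\prec N^{-1/10}$.
\end{proof}

\subsection{Comparison with a subsolution}

\begin{lemma}[Growth]\label{lem:growth}
There are deterministic $t\ge8\varepsilon^{-1}\log N$, $\xi\in[e^{10\ell},e^{11\ell}]$ and $w_*\in(0,1]$, not depending on $z_0$, such that
\[
 w_*\succ e^{-3\ell}p\,\xi^s\qquad\text{and}\qquad\E\big[\one_\cG(1-\psi_t(\xi)/w_*)_+\big]\le e^{-\ell}.
\]
\end{lemma}
\begin{proof}
\noindent\emph{1. A comparison principle.} Call $w:(0,\infty)\to[0,e^{-\ell}]$ \emph{admissible} if $w(\xi)=0$ for $\xi>e^{11\ell}$, and $w(\xi)\le w(2\xi)/4$ for $\xi<e^{-\ell}$. Set
\[
 \mathrm{def}_t(w)=\sup_{\xi>0}\xi^{-s_*}\,\E\big[\one_\cG(w(\xi)-\psi_t(\xi))_+\big].
\]
If $w$ is admissible, then by \eqref{eq:double} and $s_*\le2$, the supremum can be restricted to $[e^{-\ell},e^{11\ell}]$. On this interval, $\xi^{-s_*}\E\,\Err_t(\xi)\prec e^{-98\ell}$.

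Let $\cL w(\xi)=\E[D\,w(R\xi/D)]$, the expectation being over $D$ only. On $[0,1]$, the map $x\mapsto1-(1-x)^d$ is increasing, $d$-Lipschitz and at least $dx(1-dx)$. Also $1-\Delta e^{-\ell}\ge e^{-\eta_1}$. For admissible $w$, \eqref{eq:KPP} thus gives, on $\cG$,
\[
 \psi_{t+1}\ge e^{-\eta_1}\cL w-\cL\big((w-\psi_t)_+\big)-\Err_t .
\]
The operator $\cL$ multiplies the function $\xi^{s_*}$ by $e^{-s_*\eta}\le1$. Consequently, for admissible $w$ and $w'$,
\begin{equation}\label{eq:comparison}
 w'\le e^{-\eta_1}\cL w\quad\Longrightarrow\quad\mathrm{def}_{t+1}(w')\le\mathrm{def}_t(w)+K^Ce^{-98\ell}.
\end{equation}

\smallskip\noindent\emph{2. Reaching large times.} Let $v$ be an $\eta$-profile, and let $t_1=\lceil8\varepsilon^{-1}\log N\rceil$. Then $\eta t_1\le\ell/5$. For $0\le j\le t_1$, put
\[
 w_j(\xi)=p_0\,e^{-2\ell-5\eta j}\,\xi^{s_*}\,v(\log\xi-\eta j).
\]
Properties (a) and (b) show that each $w_j$ is admissible and that $w_0\le p_0\min\{1,\xi^2\}$. By \eqref{eq:initial}, $\mathrm{def}_{t_0+1}(w_0)\prec e^{-98\ell}$. Since $\log(R/D)=X-\eta$, property (c) gives
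\[
 \cL w_j(\xi)=p_0e^{-2\ell-5\eta j-s_*\eta}\,\xi^{s_*}\,\bE_{s_*}v\big(\log\xi-\eta(j+1)+X\big)\ge e^{\eta_1}w_{j+1}(\xi).
\]
As $t_1\prec1$, \eqref{eq:comparison} yields $\mathrm{def}_{t_0+1+t_1}(w_{t_1})\prec e^{-98\ell}$. By (a),
\begin{equation}\label{eq:handover}
 w_{t_1}(\xi)\ge p_1\xi^s\quad\text{for }b\le\log\xi\le2b,\qquad\text{where }p_1=\tfrac12p_0e^{-3\ell}.
\end{equation}

\smallskip\noindent\emph{3. Reaching large frequencies.} Let $(U_j)$ be a random walk with $U_0$ uniform on $[b,2b]$, whose steps have the law of $\log(D/R)$ under $\bE_s$. The steps are bounded by $b$. Let $\vartheta$ be the exit time from $[0,10\ell]$. The density $\phi_j$ of $U_j$ on the event $\{\vartheta\ge j\}$ is given by
\[
 \phi_0=b^{-1}\one_{[b,2b]},\qquad\phi_{j+1}(x)=\bE_s\big[(\phi_j\one_{[0,10\ell]})(x+\log(R/D))\big].
\]
It is at most $1/b$ and vanishes outside $[-b,10\ell+b]$. So the functions
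\[
 \widetilde w_j(\xi)=p_1b\,e^{-3\eta_1j}\,\xi^s\phi_j(\log\xi)
\]
are admissible. We have $\widetilde w_0\le w_{t_1}$ by \eqref{eq:handover}, and $\widetilde w_{j+1}\le e^{-\eta_1}\cL\widetilde w_j$ by \eqref{eq:s}. Hence
\begin{equation}\label{eq:def}
 \mathrm{def}_{t_0+1+t_1+j}(\widetilde w_j)\prec e^{-98\ell}\qquad\text{for }j\le1/\eta_1 .
\end{equation}

By \eqref{eq:drift} and Wald's identity, $\E\vartheta\le22\ell/\eta$ and $b\le\E U_\vartheta\le11\ell\,\Pp\{U_\vartheta>10\ell\}$. Since $b\ge\log2$ and $1/\eta_1=10^6\ell^2/\eta$, Markov's inequality gives
\[
 \Pp\{U_\vartheta>10\ell,\ \vartheta\le1/\eta_1\}\ge\frac1{44\ell}.
\]
So there are $j\le1/\eta_1$ and $x\in(10\ell,10\ell+b]$ with $b\phi_j(x)\ge\eta_1/(44\ell)\succ1$. Take $t=t_0+1+t_1+j$, $\xi=e^x$ and $w_*=\widetilde w_j(\xi)$. Then $w_*\succ e^{-3\ell}p\xi^s\ge e^{-16\ell}$. By \eqref{eq:def}, the expectation in the statement is $\prec e^{-98\ell+22\ell+16\ell}=e^{-60\ell}$.
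\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Take $t$, $\xi$ and $w_*$ from Lemma~\ref{lem:growth}. For a quadruple of heads $\hq=(\ha,\ha',\he,\he')$ and a matrix $T$, write
\[
 T[\hq]=T(\ha,\he)-T(\ha',\he)-T(\ha,\he')+T(\ha',\he').
\]

\smallskip\noindent\emph{1. Many differences are large.} Let $g(\hq)=1-\exp(-\xi^2|T_t[\hq]|^2)$, and let $\nu(\sigma)$ be the average of $g$ over all $N^4$ quadruples. By the definition of $u$,
\[
 \E_u|\varphi_t(\xi)|^2=\frac1{N^2}\sum_{\ha,\ha'}\Big(1-\frac1{N^2}\sum_{\he,\he'}g(\ha,\ha',\he,\he')\Big)^{m_0}\ge1-m_0\nu .
\]
Thus $\E_u\psi_t(\xi)\le m_0\nu$. With $\nu_0=w_*/(2m_0)$, Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:nu}
 \Pp\{\sigma\in\cG,\ \nu(\sigma)<\nu_0\}\le2e^{-\ell},\qquad N\nu_0\succ e^{-3\ell}\xi^s\ge e^{7\ell}.
\end{equation}

\smallskip\noindent\emph{2. Anticoncentration.} Let $m=\lceil K/\nu_0\rceil$ and $\kappa=(4m/N)^{1/s}$. By \eqref{eq:nu},
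\begin{equation}\label{eq:kappa}
 \kappa\prec e^{3\ell}/\xi\le e^{-7\ell},\qquad\kappa^2\prec e^{-4\ell}/\xi .
\end{equation}
Draw $4m$ heads uniformly without replacement, and group them into quadruples $\hq_1,\dots,\hq_m$. Draw $\epsilon,\epsilon'$ uniformly in $\{0,1\}^m$. These choices are independent of each other and of $\sigma$. Put
\[
 \Theta=\sum_{j=1}^m(\epsilon_j-\epsilon'_j)\,T_t[\hq_j].
\]
We claim that
\begin{equation}\label{eq:LO}
 \Pp\{\sigma\in\cG,\ |\Theta|\le1/\xi\}\le CK^{-1/2}.
\end{equation}

By \eqref{eq:nu}, we may fix $\sigma$ with $\nu\ge\nu_0$. Quadruples with a repeated head form a proportion at most $6/N\le\nu_0/2$. Hence $\nu':=\E g(\hq_1)\ge\nu_0/2$. Since $g\ge0$, we have $\E[g(\hq_1)g(\hq_2)]\le(1+C/N)(\nu')^2$. By Chebyshev's inequality, $\sum_jg(\hq_j)\ge K/4$ with probability at least $1-C/K$.

Fix such quadruples. For $x_j$ either the real parts or the imaginary parts of $\xi T_t[\hq_j]$, we have $\sum_j\min\{1,x_j^2\}\ge K/8$. If at least $K/16$ of the $|x_j|$ exceed $1$, apply the Erd\H os--Littlewood--Offord inequality \cite{Erd} to these terms. Otherwise, apply the Berry--Esseen theorem to the remaining terms, whose squares sum to at least $K/16$. In both cases, $\sum_j\epsilon_jx_j$ falls in any given interval of length $2$ with probability at most $CK^{-1/2}$. This proves \eqref{eq:LO}.

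\smallskip\noindent\emph{3. Two rewirings.} For $\hq_j=(\ha,\ha',\he,\he')$, define the permutations $\tau_j^0=(\ha\ \he)(\ha'\ \he')$ and $\tau_j^1=\tau_j^0\circ(\he\ \he')$. Let
\[
 \sigma_1=\sigma\prod_j\tau_j^{\epsilon_j},\qquad\sigma_2=\sigma\prod_j\tau_j^{\epsilon'_j}.
\]
Both matchings are uniform. Given $\sigma$ and the quadruples, they are independent and identically distributed. So $\Pp\{\sigma_1,\sigma_2\in\cE\}\ge\Pp(\cE)^2$. Now let $z_0$ be uniform on the circle and independent of everything else. By Lemma~\ref{lem:arc}, with probability at least $\Pp(\cE)^2/2$,
\begin{equation}\label{eq:event1}
 \sigma_1,\sigma_2\in\cE\qquad\text{and}\qquad\min_\Gamma|F_{\sigma_1}|\ge K^{-A}.
\end{equation}
By \eqref{eq:stabF} and Markov's inequality, with probability at least $1-1/K$,
\begin{equation}\label{eq:event2}
 \|F_{\sigma_1}-F_\sigma\|+\|F_{\sigma_2}-F_\sigma\|\prec\kappa,\qquad
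 \Big\|F_{\sigma_1}-F_{\sigma_2}-\sum_j(\epsilon_j-\epsilon'_j)Y_\sigma[\hq_j]\Big\|\prec\kappa^2 .
\end{equation}

Suppose that \eqref{eq:event1} and \eqref{eq:event2} hold. Then $\sigma\in\cG$, by \eqref{eq:kappa}. Let
\[
 h(z)=\log\frac{F_{\sigma_1}(z)}{F_{\sigma_2}(z)}=-\sum_{k\ge1}\frac{z^k}k\big(\tr P_{\sigma_1}^k-\tr P_{\sigma_2}^k\big).
\]
Since $\sigma_1,\sigma_2\in\cE$, we have $|\langle h\rangle_k|\le2ne^{-\varepsilon k}$ and $\|h\|\prec N$. On $\Gamma$, the ratio $F_{\sigma_1}/F_{\sigma_2}$ is close to $1$. As $\Gamma$ is connected, there is a constant $h_0\in2\pi\ii\mathbb Z$ with $|h_0|\prec N$ such that
\[
 \big|h-h_0-(F_{\sigma_1}-F_{\sigma_2})/F_\sigma\big|\prec\kappa^2\qquad\text{on }\Gamma .
\]
Multiply by $\chi$, and use \eqref{eq:chi} outside $\Gamma$. With \eqref{eq:event2}, this gives
\[
 \big|\langle\chi(h-h_0)\rangle_t-\Theta\big|\prec\kappa^2+N^{-4}.
\]
On the other hand, $t-\deg\chi\ge2\varepsilon^{-1}\log N$. So $\langle\chi\rangle_t=0$ and $|\langle\chi h\rangle_t|\le2/N$. By \eqref{eq:kappa}, we conclude that $|\Theta|\le1/\xi$.

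Comparing with \eqref{eq:LO}, we get $\Pp(\cE)^2/2\le K^{-1}+CK^{-1/2}$. This proves the theorem. \qed

\section{Proof of the optimality results}

\subsection{Short cycles}

Throughout this section, $\Delta=n^{o(1)}$. Put
\[
 f(z)=F(z/\rho_*),\qquad x_\gamma=\prod_{i\in\gamma}\frac1{\rho_*d_i^+}.
\]
Sums over $\gamma$ run over the cycles of $G$. A \emph{potential cycle} is a set of head--tail pairs that would form a cycle if they belonged to the matching. One of length $k$ is present with probability $1/(N)_k$, where $(N)_k=N(N-1)\cdots(N-k+1)$. Maclaurin's inequality in $n$ variables gives
\begin{equation}\label{eq:cycles}
 \E\sum_{|\gamma|=k}x_\gamma^{s_*}=\frac1{k(N)_k}\sum_{\substack{i_1,\dots,i_k\\\text{distinct}}}\prod_{j=1}^k\frac{d_{i_j}^+d_{i_j}^-}{(\rho_*d_{i_j}^+)^{s_*}}\le\frac1k\prod_{j=0}^{k-1}\frac{1-j/n}{1-j/N}\le\frac1k
\end{equation}
for $1\le k\le n$. The same count with exponent $1$ gives $\E\sum_{|\gamma|=k}x_\gamma=1/(k\rho_*^k)+o(1)$ for fixed $k$. Define
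\[
 \Sigma_k=\sum_{|\gamma|=k}x_\gamma-\frac1{k\rho_*^k},\qquad
 f_j(z)=\exp\Big(-\sum_{k\le j}\Sigma_kz^k\Big)\prod_{|\gamma|\le j}(1-x_\gamma z^{|\gamma|})\,e^{x_\gamma z^{|\gamma|}}.
\]

\begin{lemma}\label{lem:short}
Fix $j\ge1$.
\begin{enumerate}
\item With high probability, $f$ and $f_j$ have the same Taylor coefficients up to order $j$.
\item For $k\le j$ and deterministic $\theta>0$,
\[
 \E|\Sigma_k|\le\theta^{1-s_*/2}+2\,\E\sum_{|\gamma|=k}x_\gamma\one_{\{x_\gamma>\theta\}}+o(1).
\]
\item Let $V$ count the cycles of $G$ in a deterministic family of potential cycles of length at most $j$. If $\E V$ is bounded, then $\Pp\{V=0\}=e^{-\E V}+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $h\ge2$, and consider $h$-tuples of potential cycles of length at most $j$. At most $n^{a+o(1)}$ of them span $a$ vertices. If the cycles are vertex-disjoint, their joint probability is $1+O(1/N)$ times the product of their probabilities, which is $O(N^{-a})$. If they are not, this product is $O(N^{-a-1})$. If moreover they are distinct, their union has more than $a$ edges, so their joint probability is also $O(N^{-a-1})$.

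It follows that the cycles of length at most $j$ are vertex-disjoint with high probability. It also follows that, for deterministic weights $0\le\phi\le\Delta^j$ supported on these lengths,
\begin{equation}\label{eq:factorial}
 \E\sum_{\gamma_1,\dots,\gamma_h\text{ distinct}}\phi(\gamma_1)\cdots\phi(\gamma_h)=\Big(\E\sum_\gamma\phi(\gamma)\Big)^h+o(1).
\end{equation}
Expanding the determinant over families $\mathcal C$ of vertex-disjoint cycles gives
\begin{equation}\label{eq:covers}
 (1-z/\rho_*)f(z)=\det(\mathrm{Id}-zP/\rho_*)=\sum_{\mathcal C}\prod_{\gamma\in\mathcal C}(-x_\gamma z^{|\gamma|}).
\end{equation}
Together with $(1-z/\rho_*)^{-1}=\exp(\sum_kz^k/(k\rho_*^k))$, this proves (1). For (2), split the sum at $x_\gamma=\theta$ and center both parts. By \eqref{eq:factorial} with $h=2$ and \eqref{eq:cycles}, the part with $x_\gamma\le\theta$ has variance at most $\theta^{2-s_*}+o(1)$. Finally, (3) follows from \eqref{eq:factorial} by the method of factorial moments.
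\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}

Fix $0<r<r_1<1$. By \eqref{eq:coef}, $\max_{|z|\le r_1}|f|$ has bounded mean. For every $a\in\mathbb C$,
\[
 \log|(1-a)e^a|\le\min\{|a|^2/2,\,2|a|\}\le2|a|^{s_*}.
\]
By \eqref{eq:cycles} and Lemma~\ref{lem:short}(2) with $\theta=1$, it follows that
\[
 \limsup_n\E\log\max_{|z|\le r_1}|f_j|\le5\sum_{k\ge1}r_1^k\qquad\text{for every }j .
\]
This logarithm is nonnegative, because $f_j(0)=1$.

Let $\mathcal H_H$ be the set of holomorphic functions $g$ on $|z|<r_1$ with $g(0)=1$ and $|g|\le H$. It is compact by Montel's theorem. Given $\epsilon>0$, the bounds above provide $H$, independent of $j$, such that $f,f_j\in\mathcal H_H$ with probability at least $1-\epsilon$ for large $n$. By Hurwitz's theorem,
\[
 \mathrm z(g)=\min\big(\{r\}\cup\{|z|:g(z)=0\}\big)
\]
is continuous on $\mathcal H_H$. By compactness, if $j$ is large, then $|\mathrm z(g)-\mathrm z(g')|\le\epsilon$ whenever $g,g'\in\mathcal H_H$ agree up to order $j$. By Lemma~\ref{lem:short}(1), this applies to $f$ and $f_j$.

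We have $\mathrm z(f)=\min\{r,\rho_*/|\lambda_2|\}$. We have $\mathrm z(f_j)=\min\{r,\rho_*/\omega\}$, unless some cycle with $|\gamma|>j$ satisfies $x_\gamma>r^{-|\gamma|}$. By \eqref{eq:cycles}, this has probability at most $\sum_{k>j}r^k$. Since $j$, $\epsilon$ and $r$ are arbitrary,
\[
 \min\{1,\rho_*/|\lambda_2|\}-\min\{1,\rho_*/\omega\}\longrightarrow0\quad\text{in probability}.
\]
By \eqref{eq:cycles} again, $\Pp\{\omega>x\rho_*\}\le\sum_{k\ge1}x^{-k}$ for $x>1$, so $\omega/\rho_*$ is tight. Hence the ratio of $\max\{\rho_*,|\lambda_2|\}$ to $\max\{\rho_*,\omega\}$ tends to $1$ in probability. Theorem~\ref{thm:main}(1) allows us to replace the numerator by $|\lambda_2|$.

The mean number of cycles of length $k$ with $x_\gamma>(1+\epsilon)^k$ is at most $(1+\epsilon)^{-k}/k$. Apply Lemma~\ref{lem:short}(3) to the lengths up to $j$ and Markov's inequality to the others, and let $j\to\infty$. We get
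\[
 \liminf_n\Pp\{\omega\le(1+\epsilon)\rho_*\}\ge\exp\Big(-\sum_{k\ge1}\frac{(1+\epsilon)^{-k}}k\Big)=\frac\epsilon{1+\epsilon}.
\]
The right side is continuous in $\epsilon$, so the last claim follows from the first. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

Constants may now depend on the law of $D$ and on the bound for $\Delta$. Put $s'=1.01$, so that $1<s_*<s'$. Let $\epsilon=c/(\log n)^2$ with $c$ small, and define
\[
 W_k=(1+k)^{1/20}e^{\epsilon k},\qquad\theta_k=(1+k)^{-5}e^{-3\epsilon k},\qquad\|g\|_W=\sum_{k\ge0}W_k\big|[z^k]g\big| .
\]
Since $W_{k+k'}\le W_kW_{k'}$, this norm is submultiplicative. The exponents are chosen so that
\begin{equation}\label{eq:weights}
 \theta_k^{1-s'}\le W_k,\qquad(1+k)W_k\theta_k^{1-s_*/2}\le(1+k)^{-7/5}.
\end{equation}
We show that, with probability bounded away from zero, $f$ has no zero in $|z|\le e^\epsilon$.

\smallskip\noindent\emph{1. Discarding heavy paths.} Let $h=\lceil(\log n)^2\rceil$. Let $\cA$ be the event that no directed path through $h$ distinct vertices of positive in-degree has $\prod_i(\rho_*d_i^+)^{-1}>n^2$. Counting as in \eqref{eq:cycles} gives $\Pp(\cA^c)\le n^{-2s_*}N^h/(N)_{h-1}=o(1)$. Put $\widehat x_\gamma=\min\{x_\gamma,x_\gamma^{s'}\}$. We claim that, for some $c_1>0$ and all $k\ge1$,
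\begin{equation}\label{eq:ak}
 \E\sum_{|\gamma|=k}\widehat x_\gamma\le Ck^{-9/8},\qquad
 \E\Big[\one_\cA\sum_{|\gamma|=k}\widehat x_\gamma\Big]\le Ck^{-9/8}e^{-c_1k/(\log n)^2}.
\end{equation}

Let $(S_k)$ be a random walk from $0$ whose steps have the law of $X$ under $\bE_{s_*}$. It is centered, because $1<s_*<2$. It is nondegenerate, because a constant $D$ would give $s_*=2$. We have $\widehat x_\gamma\le x_\gamma^{s_*}e^{-a|\log x_\gamma|}$ with $a=\min\{s_*-1,s'-s_*\}>0$. Drop the distinctness condition in \eqref{eq:cycles}. The second expectation in \eqref{eq:ak} is then at most
\[
 \frac{N^k}{k(N)_k}\,\E\Big[e^{-a|S_k|}\prod_{1\le j\le k/h}\one_{\{S_{jh}-S_{(j-1)h}\le2\log n\}}\Big]
 \le\frac Ck\,e^{k(k-1)/(2n)}\min\big\{k^{-1/2},e^{-c_2k/h}\big\}.
\]
Here we used $k\le n\le N/2$ for the prefactor, the Berry--Esseen theorem for the first term of the minimum, and the central limit theorem on each block for the second.

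By \eqref{eq:cycles} and $N\ge2n$, the same expectation is also at most $k^{-1}e^{-k(k-1)/(4n)}$. Take the geometric mean of the two bounds with weights $1/3$ and $2/3$, and use $\min\{x,y\}^{1/3}\le x^{1/4}y^{1/12}$. This gives the second estimate in \eqref{eq:ak}. The first follows in the same way, without the indicators. For $c\le c_1/2$, we conclude that
\begin{equation}\label{eq:Xi}
 \E[\one_\cA\Xi]\le C,\qquad\text{where }\Xi=\sum_\gamma W_{|\gamma|}^2\,\widehat x_\gamma .
\end{equation}

Let $\cN$ be the event that $x_\gamma\le1/2$ for every cycle. By \eqref{eq:ak}, the mean number of cycles of length $k$ violating this is at most $Ck^{-9/8}$, which is summable. Lemma~\ref{lem:short}(3) for short cycles and Markov's inequality for long ones give $\liminf_n\Pp(\cN)>0$.

\smallskip\noindent\emph{2. The norm of $f$.} The coefficient of $z^k$ in \eqref{eq:covers} is
\[
 q_k=(-1)^k\sum_{|I|=|J|=k}a(I,J)\det M_{IJ},\qquad a(I,J)=\rho_*^{-k}\det B_{JI}.
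\]
Write $q_k=q_k'+q_k''$, where $q'_k$ collects the terms with $|a(I,J)|\le\theta_k$. By Lemma~\ref{lem:B}, these terms satisfy $\sum|a(I,J)|^2\le\theta_k^{2-s_*}\binom Nk$.

Use \eqref{eq:rankone}, with $M$ and $\uM$ exchanged, to express $q'_k$ through minors of $\uM$ of sizes $k$ and $k-1$. Each $(I,J)$ contributes to $k^2$ minors of size $k-1$. Each of those receives at most $N\Delta$ nonzero contributions, since the added head determines the vertex of the added tail. Lemma~\ref{lem:minors} with $s=2$ and the Cauchy--Schwarz inequality give, for $k\ge1$,
\[
 \E|q'_k|^2\le2\bigg[(k+1)+k\binom N{k-1}^{-1}\frac{\Delta k^2}N\binom Nk\bigg]\theta_k^{2-s_*}\le C(1+k)^2\theta_k^{2-s_*}.
\]
By \eqref{eq:weights}, $\Xi'=\sum_kW_k|q'_k|$ has bounded mean.

The nonzero terms of $q''_k$ correspond to the families $\mathcal C$ of total length $k$ with $\prod_{\gamma\in\mathcal C}x_\gamma>\theta_k$. By \eqref{eq:weights}, on $\cN$,
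\[
 \sum_kW_k|q''_k|\le\sum_{\mathcal C}\prod_{\gamma\in\mathcal C}W_{|\gamma|}^2x_\gamma^{s'}\le e^{\Xi}.
\]
Since $f$ is a polynomial, \eqref{eq:covers} gives $[z^k]f=-\sum_{i\ge1}\rho_*^iq_{k+i}$. The weights increase and $\rho_*\le2^{-1/2}$. Hence
\begin{equation}\label{eq:normf}
 \|f\|_W\le C(\Xi'+e^\Xi)\qquad\text{on }\cN .
\end{equation}

\smallskip\noindent\emph{3. The norm of $\log f_j$.} Fix $j$, and take $n$ so large that $e^{\epsilon j}\le3/2$. On $\cN$,
\[
 \log f_j=-\sum_{k\le j}\Sigma_kz^k-\sum_{|\gamma|\le j}\sum_{i\ge2}\frac{(x_\gamma z^{|\gamma|})^i}i .
\]
The inner sum has norm at most $CW_{|\gamma|}x_\gamma^2$. Thus
\begin{equation}\label{eq:normlog}
 \|\log f_j\|_W\le\sum_{k\le j}W_k|\Sigma_k|+C\Xi\qquad\text{on }\cN .
\end{equation}
We have $x_\gamma\one_{\{x_\gamma>\theta_k\}}\le\theta_k^{1-s'}\widehat x_\gamma$. Lemma~\ref{lem:short}(2) with $\theta=\theta_k$, together with \eqref{eq:weights} and \eqref{eq:ak}, gives $\limsup_n\sum_{k\le j}W_k\E|\Sigma_k|\le C$. All these constants are independent of $j$.

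\smallskip\noindent\emph{4. Conclusion.} Combine \eqref{eq:Xi}, \eqref{eq:normf}, \eqref{eq:normlog} and Markov's inequality. There are $H,c_3>0$, independent of $j$, such that for large $n$, with probability at least $c_3$, the event $\cN$ holds, $\|f\|_W\le H$, $\|\log f_j\|_W\le H$, and $f$ and $f_j$ agree up to order $j$. On this event, for $|z|\le e^\epsilon$,
\[
 |f_j(z)|\ge e^{-H},\qquad|f(z)-f_j(z)|\le(H+e^H)\,j^{-1/20}.
\]
Choose $j$ so that the second bound is smaller than the first. Then $f$ has no zero in $|z|\le e^\epsilon$, that is, $|\lambda_2|<e^{-\epsilon}\rho_*$. \qed

\begin{thebibliography}{99}

\bibitem{BCS} C. Bordenave, P. Caputo and J. Salez. Random walk on sparse random digraphs. \emph{Probab. Theory Related Fields} 170, 2018.

\bibitem{BCG} C. Bordenave, D. Chafa\"i and D. Garc\'ia-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields} 182, 2022.

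\bibitem{BZ} C. Bordenave and Y. Zhu. A second eigenvalue lower bound for the directed configuration model. arXiv:2611.07104, 2026.

\bibitem{BD} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56, 1997.

\bibitem{Cha} S. Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138, 2007.

\bibitem{CD} J. Cook and B. Derrida. Lyapunov exponents of large, sparse random matrices and the problem of directed polymers with complex random weights. \emph{J. Stat. Phys.} 61, 1990.

\bibitem{Coste} S. Coste. The spectral gap of sparse random digraphs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem{Coste2} S. Coste. Sparse matrices: convergence of the characteristic polynomial seen from infinity. \emph{Electron. J. Probab.} 28, 2023.

\bibitem{CLZ} S. Coste, G. Lambert and Y. Zhu. The characteristic polynomial of sums of random permutations and regular digraphs. \emph{Int. Math. Res. Not.}, 2024.

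\bibitem{CZ} S. Coste and Y. Zhu. The spectral edge of sparse directed Erd\H os--R\'enyi graphs. arXiv:2609.18369, 2026.

\bibitem{DES} B. Derrida, M. R. Evans and E. R. Speer. Mean field theory of directed polymers with random complex weights. \emph{Comm. Math. Phys.} 156, 1993.

\bibitem{DS} B. Derrida and H. Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Stat. Phys.} 51, 1988.

\bibitem{DG} P. Diaconis and A. Gamburd. Random matrices, magic squares and matching polynomials. \emph{Electron. J. Combin.} 11(2), 2004.

\bibitem{Erd} P. Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51, 1945.

\bibitem{FH} W. Fulton and J. Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem{HH} Y. He and J. Huang. The oriented Kesten--McKay law for random regular digraphs. arXiv:2609.05297, 2026.

\bibitem{McK} T. McKenzie. An Alon--Boppana bound for the non-backtracking operator. arXiv:2609.17529, 2026.

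\bibitem{SSS} A. Sah, J. Sahasrabudhe and M. Sawhney. The limiting spectral law for sparse iid matrices. arXiv preprint, 2023.

\end{thebibliography}
\end{document}
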